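\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\pV}{\mathcal{V}}
\newcommand{\pG}{\mathcal{G}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\MonRun}{\mathrm{Mon}_{\mathrm{Run}}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\mathbin{;}}

\title{Square-Zero Extensions and String Diagrams\\ for Effectful Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Rom\'an proved that the free effectful category can be read off from a monoidal
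  category with one extra wire, the runtime. We give a short proof of this theorem.
  The pure and the effectful morphisms of any strict effectful category, together
  with a zero, form a single monoidal category in which the runtime squares to zero.
  The functor that the theorem asks for is then the restriction of an ordinary
  monoidal functor.
\end{abstract}

\section{Introduction}

String diagrams let boxes slide past each other \cite{joyal91}, while programs with side
effects have to be run in order. Premonoidal categories \cite{power97} model such programs
by giving up the interchange law, and effectful categories also record which morphisms are
pure. Jeffrey \cite{jeffrey97} reconciled programs with diagrams by threading an extra wire
through all the effectful boxes. Rom\'an's ``runtime as a resource'' theorem
\cite[Theorem~2.14]{roman22} says that this notation is sound and complete: the diagrams
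with one such wire form the free effectful category.

The hard part of that theorem is to interpret diagrams in an arbitrary effectful category.
Diagrams form a monoidal category and the target does not, so the universal property of
diagrams does not apply. The original proof therefore defines the interpretation by
structural induction on terms, with a second induction for the subterms that have no
runtime. It then checks that the result is invariant under each family of equations
between terms.

\paragraph{Contributions.}
We prove the same theorem, under the same hypotheses, by making the target monoidal.
\begin{itemize}
  \item
    For every strict effectful category $\V \to \C$, the disjoint union
    $\V + \C + \mathbf{1}$ is a strict monoidal category (Lemma~\ref{lem:sq}).
    The tensor of two effectful morphisms, which $\C$ cannot provide, is sent to the
    absorbing point $\mathbf{1}$. In a phrase,
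    \begin{quote}
      \emph{``The runtime is an object whose square is zero.''}
    \end{quote}
  \item
    We deduce the runtime theorem (Theorem~\ref{thm:main}). The interpretation is given on
    generators only, and the relations hold because every crossing goes to an identity.
    No map is defined on terms, so none has to be proved well defined.
\end{itemize}

\subsection{Synopsis}
Section~\ref{sec:prelim} recalls the structures in the statement of the theorem.
Section~\ref{sec:sq} builds the square-zero extension, and Section~\ref{sec:main} proves the
theorem. Two routine lemmas about moving the runtime to the left are proved in
Appendix~\ref{app}. The proof assumes only that strict monoidal categories can be presented
by generators and relations. The other result of \cite{roman22}, on pseudomonoids of
promonads, is independent of the runtime theorem and is not treated here.

\section{Effectful Categories and the Runtime}
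\label{sec:prelim}

We compose from left to right. In a strict monoidal category we usually write the tensor as
juxtaposition and let an object stand for its identity. So the interchange law for
$f \colon A \to B$ and $g \colon C \to D$ reads $fg = (fC) \comp (Bg) = (Ag) \comp (fD)$.

\subsection{Premonoidal and effectful categories}

A premonoidal category lets us tensor a morphism with an object, but not with another
morphism.

\begin{definition}[Premonoidal category]
  A \emph{strict premonoidal category} is a category whose objects form a monoid with unit
  $I$, together with \emph{whiskering} endofunctors $A \ltimes -$ and $- \rtimes A$ for each
  object $A$. These act on objects by multiplication and satisfy
  \begin{equation}\label{eq:whisker}
    \begin{aligned}
      I \ltimes f &= f = f \rtimes I, &
      (A \ltimes f) \rtimes B &= A \ltimes (f \rtimes B), \\
      A \ltimes (B \ltimes f) &= AB \ltimes f, \qquad &
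      (f \rtimes A) \rtimes B &= f \rtimes AB.
    \end{aligned}
  \end{equation}
  The \emph{ordered product} of $f \colon A \to B$ and $g \colon C \to D$ is
  \[ f * g = (f \rtimes C) \comp (B \ltimes g). \]
  The pair $(f,g)$ \emph{interchanges} if $f * g = (A \ltimes g) \comp (f \rtimes D)$.
  We call $f$ \emph{central} if $(f,g)$ and $(g,f)$ interchange for every $g$.
\end{definition}

\begin{definition}[Effectful category]
  A \emph{strict effectful category} consists of a strict monoidal category $\V$, a strict
  premonoidal category $\C$ with the same monoid of objects, and an identity-on-objects
  functor $J \colon \V \to \C$. We require each $Ju$ to be central, with
  $J(Au) = A \ltimes Ju$ and $J(uA) = Ju \rtimes A$.

  A \emph{strict effectful functor} from $J$ to $J' \colon \V' \to \C'$ is a pair $(H_0,H)$
  with $J \comp H = H_0 \comp J'$, where $H_0 \colon \V \to \V'$ is a strict monoidal functor
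  and $H \colon \C \to \C'$ is a functor preserving both whiskerings.
\end{definition}

\subsection{The runtime monoidal category}

\begin{definition}[Polygraph couple]
  A \emph{polygraph} has a set of \emph{letters} and a set of \emph{generators}
  $x \colon A \to B$, whose sources and targets are possibly empty words of letters.
  A \emph{polygraph couple} $(\pV,\pG)$ consists of two polygraphs on the same letters.
  We call their generators \emph{pure} and \emph{effectful}, respectively.

  An \emph{interpretation} $F$ of $(\pV,\pG)$ in $J \colon \V \to \C$ assigns an object to
  each letter, and hence an object $FA$ to each word $A$. It also assigns a morphism
  $Fv \in \V(FA,FB)$ to each pure generator $v \colon A \to B$, and a morphism
  $Fg \in \C(FA,FB)$ to each effectful generator $g \colon A \to B$. This is the same as a
  morphism from $(\pV,\pG)$ to the underlying polygraph couple of $J$.
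\end{definition}

\begin{remark}\label{rem:presentation}
  We use two basic facts about a strict monoidal category presented by a polygraph and some
  relations. First, a strict monoidal functor out of it amounts to an assignment on letters
  and generators that satisfies the relations. Second, each of its morphisms is a possibly
  empty composite of \emph{layers} $XxY$, where $x$ is a generator and $X,Y$ are words.
  Indeed, these composites are closed under whiskering, and therefore under
  $fg = (fC) \comp (Bg)$.
\end{remark}

Fix a polygraph couple $(\pV,\pG)$, and let $\Mon(\pV)$ be the free strict monoidal category
on $\pV$. We add a new letter $R$, the \emph{runtime}. Words named $A,B,C,D$ never contain it.

\begin{definition}[Runtime monoidal category, \cite{roman22}]
  The strict monoidal category $\M = \MonRun(\pV,\pG)$ is presented on the letters of the
  couple together with $R$. Its generators are
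  \begin{itemize}
    \item $v \colon A \to B$, for each pure generator $v \colon A \to B$;
    \item $g \colon RA \to RB$, for each effectful generator $g \colon A \to B$;
    \item \emph{crossings} $\sigma_a \colon Ra \to aR$ and $\sigma_a^{-1} \colon aR \to Ra$,
      for each letter $a \neq R$.
  \end{itemize}
  Crossings extend to words, $\sigma_A \colon RA \to AR$, by
  \begin{equation}\label{eq:cross}
    \sigma_I = \id_R, \qquad \sigma_{AB} = (\sigma_A B) \comp (A \sigma_B).
  \end{equation}
  The relations say that $\sigma_a$ and $\sigma_a^{-1}$ are mutually inverse and that,
  for each pure generator $v \colon A \to B$,
  \begin{equation}\label{eq:nat}
    (Rv) \comp \sigma_B = \sigma_A \comp (vR).
  \end{equation}
  The mirror image of \eqref{eq:nat} follows by inverting the crossings. We use the same
  name for a morphism $u$ of $\Mon(\pV)$ and for its image in $\M$.
\end{definition}

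\subsection{Diagrams with one runtime}

Let $\M_1$ be the full subcategory of $\M$ on the words that contain $R$ exactly once.
For such a word $X = ARB$, put $|X| = AB$ and $s_X = \sigma_A B \colon R|X| \to X$.
We \emph{straighten} a morphism $f \colon X \to Y$ of $\M_1$ by moving both ends of its
runtime to the left:
\[ [f] = s_X \comp f \comp s_Y^{-1} \colon R|X| \to R|Y|. \]

\begin{definition}\label{def:eff}
  The category $\Eff = \Eff(\pV,\pG)$ has as objects the words without $R$. Its hom-sets are
  $\Eff(A,B) = \M(RA,RB)$, composed as in $\M$. Its whiskerings, and a functor
  $\eta \colon \Mon(\pV) \to \Eff$, are given by
  \[ C \ltimes f = [Cf], \qquad f \rtimes C = fC, \qquad \eta u = Ru. \]
\end{definition}

\begin{remark}[Braid cliques]\label{rem:cliques}
  In \cite{roman22}, a morphism $A \to B$ of $\Eff$ is a morphism of \emph{braid cliques}.
  This is a family $f_{X,Y} \colon X \to Y$, indexed by the words of $\M_1$ with $|X| = A$ and
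  $|Y| = B$, that commutes with the crossings that move the runtime. By \eqref{eq:cross},
  the crossing from $X$ to $X'$ is $s_X^{-1} \comp s_{X'}$. The condition therefore says
  exactly that $f_{X,Y} = s_X^{-1} \comp f \comp s_Y$ for a single, arbitrary,
  $f \colon RA \to RB$, namely $f = f_{RA,RB}$. The effectful structure is defined there on
  this component, by the formulas above. So the two descriptions of $\Eff$ are isomorphic.
\end{remark}

\begin{lemma}[Straightening]\label{lem:straight}
  Straightening is a functor $\M_1 \to \Eff$ that fixes every morphism $RA \to RB$.
  For all $f$ in $\M_1$ and $u$ in $\Mon(\pV)$,
  \[ [Cf] = C \ltimes [f], \qquad [fC] = [f] \rtimes C, \qquad
     [\sigma_A] = \id, \qquad [uR] = [Ru] = \eta u. \]
\end{lemma}

\begin{lemma}\label{lem:eff}
  The functor $\eta \colon \Mon(\pV) \to \Eff$ is a strict effectful category.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

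\section{The Runtime Squares to Zero}

\subsection{The square-zero extension}
\label{sec:sq}

A diagram with no runtime should denote a pure morphism, and a diagram with one runtime
should denote an effectful morphism. The theorem asks nothing of diagrams with two or more
runtimes, so we may give them all the same value.

\begin{definition}[Square-zero extension]
  Let $J \colon \V \to \C$ be a strict effectful category. Its \emph{square-zero extension}
  is the disjoint union of categories
  \[ \Sq(J) = \V + \C + \mathbf{1}. \]
  We mark the objects and morphisms of the second summand as $A^\bullet$ and $f^\bullet$.
  We write $0$ for the only object, and the only morphism, of the third. The tensor of
  morphisms is given by the following table, where $u$ and $w$ are in $\V$.
  Objects are tensored as their identities are.
  \[
    \begin{array}{c|ccc}
      \otimes   & w                & g^\bullet        & 0 \\ \hline
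      u         & uw               & (Ju * g)^\bullet & 0 \\
      f^\bullet & (f * Jw)^\bullet & 0                & 0 \\
      0         & 0                & 0                & 0
    \end{array}
  \]
\end{definition}

Both whiskerings and the functor $J$ are special cases of this tensor:
\begin{equation}\label{eq:special}
  A \otimes f^\bullet = (A \ltimes f)^\bullet, \qquad
  f^\bullet \otimes A = (f \rtimes A)^\bullet, \qquad
  I^\bullet \otimes u = (Ju)^\bullet = u \otimes I^\bullet.
\end{equation}

\begin{lemma}\label{lem:sq}
  The square-zero extension is a strict monoidal category, with unit $I \in \V$.
\end{lemma}
\begin{proof}
  \emph{Functoriality.} There are no morphisms between different summands, so we can check
  each cell of the table separately. Only the two cells that use $(*)$ need an argument.
  We have $\id * \id = \id$. For $f \colon A \to B$, $f' \colon B \to B'$,
  $g \colon C \to D$ and $g' \colon D \to D'$, we have
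  \begin{align*}
    (f * g) \comp (f' * g')
      &= (f \rtimes C) \comp (B \ltimes g) \comp (f' \rtimes D) \comp (B' \ltimes g'), \\
    (f \comp f') * (g \comp g')
      &= (f \rtimes C) \comp (f' \rtimes C) \comp (B' \ltimes g) \comp (B' \ltimes g').
  \end{align*}
  These agree when $(f',g)$ interchanges. In each of the two cells, either $f'$ or $g$ is in
  the image of $J$, and so is central.

  \emph{Associativity.} The ordered product is associative: for $f_i \colon A_i \to B_i$,
  by \eqref{eq:whisker}, both bracketings of $f_1 * f_2 * f_3$ equal
  \[ (f_1 \rtimes A_2A_3) \comp (B_1 \ltimes f_2 \rtimes A_3) \comp (B_1B_2 \ltimes f_3). \]
  Also $J(uw) = Ju * Jw$, because $J$ preserves composition and whiskering.
  Now take three morphisms of $\Sq(J)$. If all lie in $\V$, we use associativity in $\V$.
  If one lies in $\C$ and two in $\V$, both bracketings are the ordered product of the three,
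  with $J$ applied to the two pure ones. In every other case, both bracketings are $0$.

  \emph{Unitality} is immediate on $\V$ and on $\mathbf{1}$. On $\C$, it follows from
  \eqref{eq:special} and \eqref{eq:whisker}.
\end{proof}

\subsection{Freeness, via the extension}
\label{sec:main}

\begin{theorem}[Runtime as a resource; Rom\'an \cite{roman22}]\label{thm:main}
  For any polygraph couple $(\pV,\pG)$, the functor
  $\eta \colon \Mon(\pV) \to \Eff(\pV,\pG)$, where
  \[ \Eff(\pV,\pG)(A,B) \cong \MonRun(\pV,\pG)(R \otimes A, R \otimes B), \]
  is the free strict effectful category on $(\pV,\pG)$. That is, for each interpretation $F$
  in a strict effectful category $J \colon \V \to \C$, there is exactly one strict effectful
  functor $(H_0,H)$ from $\eta$ to $J$ with $H_0v = Fv$ and $Hg = Fg$ on generators, and
  agreeing with $F$ on letters.
\end{theorem}
\begin{proof}
  The hom-sets are as stated by Definition~\ref{def:eff} and Remark~\ref{rem:cliques}, and
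  $\eta$ is a strict effectful category by Lemma~\ref{lem:eff}. Since $\Mon(\pV)$ is free,
  there is exactly one choice of $H_0$. It remains to find $H$.

  \emph{Existence.} Define a strict monoidal functor $\Phi \colon \M \to \Sq(J)$ by
  \[ a \mapsto Fa, \qquad R \mapsto I^\bullet, \qquad v \mapsto Fv, \qquad
     g \mapsto (Fg)^\bullet, \qquad \sigma_a^{\pm 1} \mapsto \id. \]
  This is well typed, because both $RA$ and $AR$ go to $(FA)^\bullet$. It satisfies the
  relations: all crossings go to identities, and both sides of \eqref{eq:nat} go to
  $(JFv)^\bullet$ by \eqref{eq:special}. On $\Mon(\pV)$ it agrees with $H_0$, as it does so
  on generators.

  The functor $\Phi$ sends each $f \colon RA \to RB$ into the summand $\C$. Hence
  $\Phi f = (Hf)^\bullet$ defines a functor $H \colon \Eff \to \C$, with $HA = FA$ and
  $Hg = Fg$. Since crossings go to identities, $\Phi[Cf] = \Phi(Cf)$. Applying $\Phi$ to
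  $Cf$, $fC$ and $Ru$, the three equations \eqref{eq:special} now give
  \[ H(C \ltimes f) = FC \ltimes Hf, \qquad
     H(f \rtimes C) = Hf \rtimes FC, \qquad
     H(\eta u) = J(H_0u). \]
  Thus $(H_0,H)$ is a strict effectful functor.

  \emph{Uniqueness.} Write $f \colon RA \to RB$ as a composite of layers
  $\ell_1 \comp \dots \comp \ell_n$. Every generator preserves the number of occurrences of
  $R$, so the layers lie in $\M_1$. By Lemma~\ref{lem:straight},
  $f = [f] = [\ell_1] \comp \dots \comp [\ell_n]$.
  A layer in $\M_1$ can be written as $CxD$, where $x$ is one of
  \[ g, \qquad \sigma_a^{\pm 1}, \qquad Ru, \qquad uR \qquad (u \text{ in } \Mon(\pV)). \]
  The last two cases cover a pure generator lying to the right or to the left of the
  runtime. By the same lemma, $[CxD] = C \ltimes [x] \rtimes D$, and $[x]$ is an effectful
  generator $g$, an identity, or some $\eta u$. Any admissible $H$ must send these to $Fg$,
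  an identity, and $J(H_0u)$. It also preserves whiskering and composition, so $Hf$ is
  determined.
\end{proof}

Joyal and Street show that the morphisms of the free strict monoidal category on a polygraph
are the progressive plane string diagrams labelled by it, up to deformation
\cite[Chapter~1]{joyal91}. This gives the theorem its graphical reading.

\begin{corollary}[String diagrams; Rom\'an \cite{roman22}]
  The morphisms $A \to B$ of the free strict effectful category are the string diagrams
  $RA \to RB$ on the generators of $\M$, up to deformation and the relations on crossings.
\end{corollary}

\section{Conclusions}

Once a zero is adjoined, an effectful category becomes a monoidal category, and runtime
diagrams are interpreted in it like any other string diagrams. Centrality in the target is
used exactly once, to show that the tensor of $\Sq(J)$ is a functor. That computation, and the
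one for associativity, have counterparts inside the induction of \cite{roman22}. Here they are
carried out on morphisms of the target, and they are all that remains of that induction and
of its well-definedness check.

The construction also gives a runtime to strict effectful categories that are not free. By
\eqref{eq:special}, the object $R = I^\bullet$ commutes with every pure morphism, and
$\C(A,B) \cong \Sq(J)(R \otimes A, R \otimes B)$.

\paragraph{Related work.}
The extra wire is due to Jeffrey \cite{jeffrey97}. The theorem, the category $\M$ and the
effectful structure on $\Eff$ are due to Rom\'an \cite{roman22}. The theorem reappears in his
thesis \cite{roman23} and, as an adjunction, in joint work with Soboci\'nski \cite{roman25}.
Earnshaw, Nester and Rom\'an \cite{traces} construct free effectful categories over signatures
with several devices in place of a single runtime.

The closest precedent for Lemma~\ref{lem:sq} is also by Earnshaw, Nester and Rom\'an
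\cite{graded}. They identify strict effectful categories with monoidal categories graded by
the partial monoid $\{0,1\}$, in which $1 \oplus 1$ is undefined. Our table is their partial
tensor, made total by the familiar device of adjoining a zero, and we name it after the
square-zero extension of a ring by a bimodule. The view of pure morphisms as acting on
effectful ones appears in Levy's book \cite{levy04}, and Braithwaite and Rom\'an
\cite{collages} obtain string diagrams for two-sided actions by gluing them into a collage.
Taking the unit of the category of computations as the state object is an idea of
M{\o}gelberg and Staton \cite{mogelberg14}, who work with Kleisli categories. What we add is
the use of a total monoidal category built from these ingredients to prove the runtime
theorem. We do not know of an earlier proof along these lines.

\appendix
\section{Straightening the runtime}
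\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
  Straightening is conjugation by the isomorphisms $s_X$, so it is a functor. Since
  $s_{RA} = \id$, it fixes every morphism $RA \to RB$, including $Ru$. Since
  $s_{AR} = \sigma_A$, we have $[\sigma_A] = \id$. By definition and by \eqref{eq:cross},
  \[ s_{XC} = s_X C, \qquad s_{CX} = s_{CR|X|} \comp (C s_X). \]
  These give $[fC] = [f]C = [f] \rtimes C$ and $[Cf] = [C[f]] = C \ltimes [f]$.

  Finally, $[uR] = Ru$ is equation \eqref{eq:nat} with $u$ in place of $v$. It holds for
  generators and identities, and it is preserved by composition. It is also preserved by
  tensoring: if it holds for $u \colon A \to B$ and $w \colon C \to D$, then
  \[ (Ruw) \comp (\sigma_B D) \comp (B \sigma_D)
     = (\sigma_A C) \comp (uRw) \comp (B \sigma_D)
     = (\sigma_A C) \comp (A \sigma_C) \comp (uwR). \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eff}]
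  We use Lemma~\ref{lem:straight} throughout. The whiskerings and $\eta$ are composites of
  functors, and they act correctly on objects. Any iterated whiskering of $f$ equals $[AfB]$,
  where $A$ and $B$ are the total words added on each side. Together with $[f] = f$, this
  gives \eqref{eq:whisker}. The functor $\eta$ preserves whiskerings, because
  $\eta(uC) = RuC = \eta u \rtimes C$ and $\eta(Cu) = [CuR] = C \ltimes \eta u$.

  For centrality, take $u \colon A \to B$ in $\Mon(\pV)$ and $f \colon RC \to RD$.
  The interchange law of $\M$ gives
  \[ (uRC) \comp (Bf) = (Af) \comp (uRD), \qquad (fA) \comp (RDu) = (RCu) \comp (fB). \]
  Straightening these two equations gives
  \begin{align*}
    (\eta u \rtimes C) \comp (B \ltimes f) &= (A \ltimes f) \comp (\eta u \rtimes D), \\
    (f \rtimes A) \comp (D \ltimes \eta u) &= (C \ltimes \eta u) \comp (f \rtimes B).
  \end{align*}
  So $\eta u$ is central.
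\end{proof}

\end{document}
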